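# Call-by-Need for Control Operators Is Not Elementary

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the cost of lazy evaluation in Parigot's λμ-calculus, with laziness understood as in residual theory: only needed families of redexes are contracted, and each family is contracted in one step. This strategy has the same outcomes as call-by-name, is never longer than any weak reduction, and is ordinary graph reduction on pure terms. We prove that it has no reasonable implementation. Without control operators, polynomially many lazy steps decide exactly the languages in P. With them, they decide exactly the languages whose time complexity is bounded by a tower of exponentials of polynomial height.

The proof has two ingredients: (1) an η-expansion written with control operators, after which every function body of a simply typed program is entered at most once, and (2) an encoding of computations of length $\mathrm{tow}(n)$ by η-long terms of size $O(n^2)$.

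## 1 Introduction

Lazy evaluation makes two promises: a computation is performed only if it is needed, and it is performed at most once. For pure programs both can be kept cheaply. The number of lazy steps is a *reasonable* cost model, meaning that it is polynomially related to time on Turing machines [1].

This paper asks whether the same holds in the presence of control operators. Bonelli, Kesner and Viso [7] close their study of structural equivalence for λμ with two proposals. One is to derive call-by-need for λμ from residuals and neededness. The other is to find out whether machines for λμ are reasonable. We carry out the first, working directly in λμ, and show that no machine for the resulting strategy is reasonable.

**Families.** Lévy [14] made "at most once" precise. He labels a term so that each redex carries a *degree* recording how it was created. Redexes of equal degree form a *family*, and an optimal evaluator contracts a whole needed family in each step. When reduction may proceed under λ, Asperti and Mairson [4] proved that the time required by $n$ such steps is not elementary in $n$.

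**Intuitionistic Call-by-Need.** Programming languages use *weak* reduction, which does not enter a function body before the function is called. Two calls then share no work inside the body, and the obstacle disappears. Weak families are implemented by Wadsworth's graph reduction [23, 6, 5], and call-by-need agrees with neededness in the sense of residuals [11].

**Classical Call-by-Need.** With control operators, evaluating an argument may capture its continuation. Memoizing the result can then change the outcome of the program [16]. Several call-by-need calculi with control have been designed [2, 20], and Pédrot and Saurin point out that the addition of control leaves no canonical choice among such designs. Residual theory does offer one: contract the needed families of weak reduction. Since only ordinary λμ-steps are performed, the outcome is that of call-by-name.

Weak reduction has to pass under μ. Call-by-name evaluation already does so. Moreover, the structural equivalence of [7] identifies $t$ with $\mu\alpha.[\alpha]t$ for fresh $\alpha$, so it could not be a strong bisimulation for a reduction that stops at μ.

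**Towards a Lower Bound for Control Operators.** Let $t$ have type $o\to o$, and let $\delta$ be the top-level continuation. Compare two expansions of $t$:

$$\lambda x.\,t\,x \qquad\text{and}\qquad \mu\alpha.[\delta]\,t\,\pi,\quad\text{where } \pi=\mu\beta.[\alpha]\lambda x.\mu\gamma.[\beta]x .$$

On the left, $t$ is applied anew at every call. On the right, $t$ is applied outside any λ, to a term $\pi$ that fetches the actual argument from the continuation when it is needed. All calls therefore share one evaluation of the body of $t$. We repeat this construction at every type.

**Contributions.** Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. Our results are:

1. A call-by-need strategy for λμ, defined by families, which
   - (a) agrees with call-by-name and is optimal for weak reduction (Thm. 6);
   - (b) is graph reduction on pure programs (Thm. 7).
2. A translation of simply typed programs into λμ whose number of lazy steps is linear in their η-long size, for bounded arity (Thm. 11).
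3. A characterization of what polynomially many lazy steps decide: P without control, and time $\mathrm{tow}(n^{O(1)})$ with control (Thm. 14). Simulating $n$ steps can require time $\mathrm{tow}(\Omega(\sqrt n))$ (Cor. 15).

**Structure of the Paper.** Sec. 2 recalls λμ and Sec. 3 adds labels. Sec. 4 relates the lazy strategy to call-by-name and to graph reduction. Sec. 5 introduces types, Sec. 6 the translation, and Sec. 7 the encoding of Turing machines. The main result is in Sec. 8, and Sec. 9 discusses related work. Two groups of technical proofs are in the appendices.

## 2 The λμ-calculus

**Syntax.** We use Parigot's calculus [18] with two constants $\mathsf{tt}$ and $\mathsf{ff}$, ranged over by $\kappa$:

$$t,u ::= x \mid \kappa \mid t\,u \mid \lambda x.t \mid \mu\alpha.[\beta]t .$$

A **program** is a term without free variables. It may have free names. It is **pure** if it contains no μ. The size $|t|$ is the number of nodes of $t$.

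**Semantics.** The rules are

$$(\lambda x.t)\,u\to t\{u/x\},\qquad (\mu\alpha.[\beta]t)\,u\to\mu\alpha.([\beta]t)\{\alpha\Leftarrow u\}.$$

The *replacement* $\{\alpha\Leftarrow u\}$ recursively turns every $[\alpha]v$ into $[\alpha](v\,u)$. Both operations avoid capture. These rules form an orthogonal higher-order rewrite system, so developments are finite [22, Ch. 11]. A step is **weak** if it is not under a λ.

The **head path** of a program descends from the root through μ-abstractions and function parts of applications. The **head redex** is the outermost redex on this path, and **call-by-name** repeatedly contracts it.

A program without a head redex is a **result**. It consists of a sequence of prefixes $\mu\alpha.[\beta]$ followed by either a λ-abstraction or a term $\kappa\,t_1\cdots t_k$. Its **outcome** is, respectively, the symbol λ or the constant $\kappa$.

## 3 The Labelled λμ-calculus

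We follow Lévy in marking with the degree of a redex every connection that its contraction creates. As in the weak labellings of [6, 5], a call also gives fresh labels to the function body, so that different calls share nothing in it.

**Labels.** Fix a program. Its positions $p$ are the **static atoms**. A **dynamic atom** is a pair $\langle w,p\rangle$, where $w$ is a word of dynamic atoms and $p$ is a position or one of the additional symbols $0,1,2,3$.

A **labelled term** carries a word of atoms on each subterm occurrence. We write $w\cdot t$ for $t$ with $w$ prefixed to its root word. The **activation** $w*t$ replaces each static atom $p$ that is not under a λ by $\langle w,p\rangle$. The root word of a λ-abstraction is not under that λ.

The **initial labelling** puts each position on its own subterm and then activates with the empty word $\varepsilon$.

**Definition 1.** The **degree** of a redex is the word on its function part. A redex is **active** if its degree has no static atom. Active redexes of degree $w$ are contracted, in any context, by

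$$
\begin{aligned}
(w\cdot\lambda x.t)\,u&\;\to\;\langle w,0\rangle\cdot(w*t)\{\langle w,1\rangle\cdot u/x\},\\
(w\cdot\mu\alpha.[\beta]t)\,u&\;\to\;\langle w,0\rangle\cdot\mu\alpha.([\beta]t)\{\alpha\Leftarrow_w u\}.
\end{aligned}
$$

Here $\{\alpha\Leftarrow_w u\}$ recursively turns $[\alpha]v$ into

$$[\alpha]\ \langle w,1\rangle\cdot\big((\langle w,2\rangle\cdot v)\,(\langle w,3\rangle\cdot u)\big).$$

The word on the redex itself is kept as a prefix.

The following grammar separates **running terms** $r$ from **code** $c$. The letter $d$ ranges over words of dynamic atoms, and $s$ over words containing a static atom. Running terms are required to have no free variables.

$$
\begin{aligned}
r&::=d\cdot\kappa\mid d\cdot(r\,r)\mid d\cdot\lambda x.c\mid d\cdot\mu\alpha.[\beta]r\\
c&::=s\cdot x\mid s\cdot\kappa\mid s\cdot(c\,c)\mid s\cdot\lambda x.c\mid s\cdot\mu\alpha.[\beta]c\mid s\cdot r\mid d\cdot(c\,r)
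\end{aligned}
$$

**Lemma 2.** *The initial labelling is a running term, and active steps preserve running terms. In a running term, every active redex is an application $r\,r$, and every redex not under a λ is active.*

*Proof.* See App. A. ∎

Hence every weak reduction of a program lifts to the labelled calculus. An active redex under a λ lies inside a running term that was previously passed as an argument.

If $F$ is a set of active redexes of one degree in $t$, we write $t/F$ for the result of contracting them, innermost first.

**Definition 3.** A **lazy step** takes $t$ to $t/F$, where $F$ consists of all redexes having the degree of the head redex. The **lazy evaluation** of a program performs lazy steps from its initial labelling until it reaches a result. Its length is written $\mathrm{cost}(t)$.

**Lemma 4.** *Let $t_0,\dots,t_i$ be an initial part of a lazy evaluation, with degrees $w_1,\dots,w_i$. No term reachable from $t_i$ by zero or more active steps has a redex of any of these degrees.*

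*Proof.* See App. A. ∎

## 4 Two Correspondence Results

**Relating Lazy Evaluation and Call-by-Name.** For a running term $t$, let $D(t)$ be the set of degrees contracted by call-by-name from $t$.

**Lemma 5 (Projection).** *Let $F$ be a set of active redexes of degree $v$ in a running term $t$. Call-by-name terminates from $t$ if and only if it terminates from $t/F$. In that case the outcomes agree and*

$$D(t/F)\subseteq D(t)\subseteq D(t/F)\cup\{v\}.$$

*Proof.* See App. A. ∎

**Theorem 6 (Correspondence I).** *For a program $t$ with initial labelling $t_0$, the following are equivalent:*

- *call-by-name terminates;*
- *lazy evaluation terminates;*
- *some weak reduction reaches a result.*

*In that case all of them give the same outcome, and $\mathrm{cost}(t)=|D(t_0)|$. Every weak reduction to a result contracts a redex of each degree in $D(t_0)$, so its length is at least $\mathrm{cost}(t)$.*

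*Proof.* Consider any sequence of active steps from $t_0$ to a result. A result has $D=\emptyset$. Applying Lem. 5 backwards along the sequence shows that call-by-name terminates from $t_0$, with the same outcome, and that every degree in $D(t_0)$ is contracted in the sequence. This covers both weak reductions and lazy evaluation.

Conversely, suppose that call-by-name terminates. It is itself a weak reduction. For a lazy step from $t_i$ to $t_{i+1}$ of degree $w$, we have $w\in D(t_i)$, while $w\notin D(t_{i+1})$ by Lem. 4. By Lem. 5, $D(t_{i+1})=D(t_i)\setminus\{w\}$. Lazy evaluation therefore stops after exactly $|D(t_0)|$ steps. ∎

**Relating Lazy Evaluation and Graph Reduction.** The next result is the known sharing property of weak labels [6], proved here for our labelling.

**Theorem 7 (Correspondence II).** *The outcome of a terminating pure program $t$ is computable in time polynomial in $|t|$ and $\mathrm{cost}(t)$.*

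*Proof.* Call the *address* of a running application the first atom on its function part. Later steps only append to that word, so addresses persist. We claim that, during lazy evaluation, applications with the same address are equal apart from their own root words.

Initially all addresses differ. In a step of degree $w$, all contracted redexes have the same address, so they are the occurrences of a single term $R$. The step replaces each occurrence by the same contractum, which preserves the claim for old addresses. New addresses have the form $\langle w,p\rangle$ and are fresh by Lem. 4. They are distinct within the contractum, because pure code is a copy of a subterm of $t$ in which some variables have been replaced by running terms. This proves the claim.

Now represent the term by an acyclic graph with one application node per address. A lazy step follows the head path and overwrites one node with a fresh copy of the code of a function body. Running subterms are shared by pointers. Each step allocates $O(|t|)$ nodes. ∎

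## 5 Types

Simple types are built from one base type $o$. A type $A_1\to\cdots\to A_k\to o$ has **arity** $k$. The constants have type $o$, and we fix a name $\delta$ of type $o$. The typing rules are the usual ones: in particular, $\mu\alpha.[\beta]t$ has the type of $\alpha$ provided that $t$ has the type of $\beta$. Reduction preserves types and terminates on typed terms [18, 19].

We use the continuation semantics in the full type hierarchy over $\{\mathsf{tt},\mathsf{ff}\}$. An environment $\rho$ assigns to a name of type $A_1\to\cdots\to A_k\to o$ a tuple in $[\![A_1]\!]\times\cdots\times[\![A_k]\!]$. Constants denote themselves, the λ-calculus constructs have their usual meaning, and

$$[\![\mu\alpha.[\beta]t]\!]_\rho\ \vec a=[\![t]\!]_{\rho'}\ \rho'(\beta),\qquad\text{where }\rho'=\rho[\alpha\mapsto\vec a].$$

**Lemma 8.** *Let $t$ be a program of type $o$ with no free name other than $\delta$. Its outcome is $[\![t]\!]$.*

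*Proof.* Both rules preserve denotations. For the μ-rule, an induction on terms shows that interpreting a term after $\{\alpha\Leftarrow u\}$, with $\alpha\mapsto\vec a$, equals interpreting it before, with $\alpha\mapsto([\![u]\!],\vec a)$.

Evaluation terminates in a result of type $o$. Inductively, every name in its sequence of prefixes has type $o$. The term following the prefixes thus has type $o$, so it is a constant, and this constant is the denotation. ∎

## 6 Translation to λμ

**Definition 9.** Let $t$ have type $A=A_1\to\cdots\to A_k\to o$, with $k\ge0$. Its **control expansion** is defined by induction on $A$, using fresh names:

$$
\begin{aligned}
E_A(t)&=\mu\alpha.[\delta]\;t\;E_{A_1}(\pi_1)\cdots E_{A_k}(\pi_k),\\
\pi_j&=\mu\beta.[\alpha]\,\lambda x_1\ldots x_k.\,\mu\gamma.[\beta]\,x_j .
\end{aligned}
$$

Here $\alpha:A$, $\beta:A_j$ and $\gamma:o$, so $E_A(t)$ has type $A$. The denotation of $\pi_j$ is the $j$-th component of $\rho(\alpha)$. By induction on $A$,

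$$[\![E_A(t)]\!]=[\![t]\!].\tag{1}$$

A **long normal form** is a typed term $\lambda y_1\ldots y_m.\,z\,M_1\cdots M_k$ whose body has type $o$, where $z$ is a variable or a constant and the $M_j$ are long normal forms. Its **nodes** are the term itself and the nodes of the $M_j$, counted as occurrences.

**Definition 10.** A **script** $S$ is a sequence

$$z_1:=N_1;\ \ldots;\ z_q:=N_q;\ N_0 .$$

For $i\ge1$, $N_i$ is a long normal form of a type $A_i\ne o$ with free variables among $z_1,\dots,z_{i-1}$. The last term $N_0$ is a long normal form of type $o$ with free variables among $z_1,\dots,z_q$.

The **value** of $S$ is the denotation of $N_0$ under these definitions. Its **size** $|S|$ is its number of nodes plus the number of occurrences of $o$ in $A_1,\dots,A_q$. Its **arity** is the largest arity of a subtype of some $A_i$. Its **translation** is $S^\dagger=Q_1$, where

$$Q_{q+1}=N_0,\qquad Q_i=(\lambda z_i.\,Q_{i+1})\;E_{A_i}(N_i).$$

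**Theorem 11.** *Let $S$ be a script of arity $a$. Then $S^\dagger$ is a simply typed program of size $O((a+1)|S|)$, its outcome is the value of $S$, and*

$$\mathrm{cost}(S^\dagger)\le(a+1)^2\,|S|.$$

*Proof.* The size bound is immediate, and the outcome follows from (1) and Lem. 8. By Thm. 6, it remains to count the degrees contracted by call-by-name.

Each λ of the script only ever meets an argument supplied by a control expansion, and the label on that argument does not depend on the caller. This leaves one degree for each λ of the script, and a bounded number of auxiliary degrees for each node and each expansion. The invariant and the count are in App. B. ∎

## 7 Refining the Encoding of Turing Machines

Statman [21] showed that simply typed terms perform non-elementary computations. In the standard encodings [15, 17], the types become exponentially large when written out, and Thm. 11 charges for that size. We keep all types of linear size by coding them into pure types, in the manner of Kleene [12].

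**Proposition 12.** *For every one-tape Turing machine $\mathcal M$ there is a constant $C$ with the following property. From a word $x$ and a unary number $n\ge\max(2,|x|)$, one can compute in polynomial time a script of arity at most $C$ and size at most $Cn^2$. If $\mathcal M$ halts on $x$ within $\mathrm{tow}(n)$ steps, the script has value $\mathsf{tt}$ if and only if $\mathcal M$ accepts $x$.*

*Proof.* We first work in the simply typed λ-calculus over a type $\mathbb B$, with constants $0$, $1$ and $\mathsf{if}:\mathbb B\to\mathbb B\to\mathbb B\to\mathbb B$. We interpret it in the full hierarchy over $\{0,1\}$, and use Boolean connectives as abbreviations. Put

$$P_0=\mathbb B,\qquad P_{j+1}=P_j\to\mathbb B .$$

The type $P_j$ has size $O(j+1)$ and denotes a set with $\mathrm{tow}(j+1)$ elements. Let $T=\mathrm{tow}(n+1)$ and $J=n+1+d$, where the constant $d$ is chosen in Stage 4.

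**Stage 1: Pairs and Functions.** Define $\mathsf{up}_j:\mathbb B\to P_j$ and $\mathsf{dn}_j:P_j\to\mathbb B$ as identities for $j=0$, and then

$$\mathsf{up}_{j+1}\,b=\lambda x.\,b,\qquad \mathsf{dn}_{j+1}\,f=f\,(\mathsf{up}_j\,0).$$

Thus $\mathsf{dn}_j(\mathsf{up}_j\,b)=b$. Define $\mathsf{pr}_j:P_j\to P_j\to P_{j+1}$ and $\mathsf{fst}_j,\mathsf{snd}_j:P_{j+1}\to P_j$ by

$$
\begin{aligned}
\mathsf{pr}_0\,x\,y&=\lambda b.\,\mathsf{if}\;b\;y\;x,\qquad \mathsf{fst}_0\,c=c\,0,\qquad \mathsf{snd}_0\,c=c\,1,\\
\mathsf{pr}_{j+1}\,f\,g&=\lambda c.\,\mathsf{if}\;(\mathsf{dn}_j(\mathsf{fst}_j\,c))\;(g\,(\mathsf{snd}_j\,c))\;(f\,(\mathsf{snd}_j\,c)),\\
\mathsf{fst}_{j+1}\,h&=\lambda x.\,h\,(\mathsf{pr}_j\,(\mathsf{up}_j\,0)\,x),\\
\mathsf{snd}_{j+1}\,h&=\lambda x.\,h\,(\mathsf{pr}_j\,(\mathsf{up}_j\,1)\,x).
\end{aligned}
$$

By induction, $\mathsf{fst}_j(\mathsf{pr}_j\,x\,y)=x$ and $\mathsf{snd}_j(\mathsf{pr}_j\,x\,y)=y$. For $j\ge1$, we code $P_j\to P_j$ into $P_{j+2}$ by

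$$
\begin{aligned}
\mathsf{in}_j\,F&=\lambda c.\,F\,(\mathsf{fst}_j\,c)\,(\mathsf{fst}_{j-1}(\mathsf{snd}_j\,c)),\\
\mathsf{out}_j\,h&=\lambda x\,y.\,h\,(\mathsf{pr}_j\,x\,(\mathsf{pr}_{j-1}\,y\,y)).
\end{aligned}
$$

Then $\mathsf{out}_j(\mathsf{in}_j\,F)=F$.

**Stage 2: Iterators.** An *$r$-iterator at level $j$* maps each $F:P_j\to P_j$ to its $r$-fold composite. The identity is a $1$-iterator at every level.

If $I$ is an $r$-iterator at level $j+2$, with $j\ge1$, then

$$\lambda F.\ \mathsf{out}_j\Big(I\ \big(\lambda h.\,\mathsf{in}_j(\lambda x.\,\mathsf{out}_j\,h\,(\mathsf{out}_j\,h\,x))\big)\ (\mathsf{in}_j\,F)\Big)$$

is a $2^r$-iterator at level $j$, since it squares $F$ exactly $r$ times. If $I$ is an $r$-iterator at level $j+1$, then

$$\lambda F\,x.\ \mathsf{fst}_j\Big(I\ \big(\lambda c.\,\mathsf{pr}_j\,(F\,(\mathsf{fst}_j\,c))\,x\big)\ (\mathsf{pr}_j\,x\,x)\Big)$$

is an $r$-iterator at level $j$.

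Start with the identity at level $J+2(n+1)$. Apply the first construction $n+1$ times, and then the second $J$ times. This gives $T$-iterators $\mathsf{it}_j$ for all $j\le J$.

**Stage 3: Arithmetic.** Identify $f\in P_{j+1}$ with the number $\sum_{i\in P_j}f(i)2^i$. Zero is $\mathsf{up}_j\,0$. For the levels up to $n$, define the order $\mathsf{lt}_j$, the cyclic successor $\mathsf{sc}_j$ and the existential quantifier $\mathsf{ex}_j$:

$$
\begin{aligned}
\mathsf{lt}_0\,x\,y&=\neg x\wedge y,\qquad\qquad \mathsf{sc}_0\,x=\neg x,\\
\mathsf{ex}_j\,p&=\mathsf{it}_{j+1}\,\big(\lambda g\,x.\ p\,x\vee g\,(\mathsf{sc}_j\,x)\big)\,(\lambda x.0)\,(\mathsf{up}_j\,0),\\
\mathsf{lt}_{j+1}\,f\,g&=\mathsf{ex}_j\big(\lambda i.\ \neg f\,i\wedge g\,i\wedge\neg\,\mathsf{ex}_j(\lambda i'.\ \mathsf{lt}_j\,i\,i'\wedge(f\,i'\oplus g\,i'))\big),\\
\mathsf{sc}_{j+1}\,f&=\lambda i.\ f\,i\oplus\neg\,\mathsf{ex}_j(\lambda i'.\ \mathsf{lt}_j\,i'\,i\wedge\neg f\,i').
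\end{aligned}
$$

Correctness follows by induction on $j$. The quantifier tests $T$ consecutive values, which cover $P_j$. The last two lines are comparison and increment in binary.

**Stage 4: Configurations.** A cell holds a tape symbol and, if the head is there, a state. Choose $d$ so that a cell fits in $2^d$ bits. The next content of a cell is a fixed function of that cell and its two neighbours, and we let halting configurations stay unchanged.

Use a ring of $T$ cells indexed by $P_n$. Each of its $2^d$ bit tracks is an element of $P_{n+1}$, and $d$ rounds of pairing pack all tracks into an element of $P_J$. The following have definitions whose number of symbols depends only on $\mathcal M$:

- The blank ring.
- For each cell content $b$, the map $\mathsf{push}_b:P_J\to P_J$. Its new cell $i$ is $b$ if $i=0$, and the old cell $i+1$ otherwise.
- The map $\mathsf{step}:P_J\to P_J$. Its new cell $i$ is computed by the local rule from the old cells $i,i+1,i+2$. It performs one machine step and rotates the ring.
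- The test, using $\mathsf{ex}_n$, that some cell holds the accepting state.

Build the initial ring by at most $n$ successive definitions using $\mathsf{push}$. Apply $\mathsf{it}_J\,\mathsf{step}$ to it, and let $\mathsf{acc}:\mathbb B$ be the result of the test.

A run of at most $\mathrm{tow}(n)$ steps uses at most $2\,\mathrm{tow}(n)+n+1<T-2$ consecutive cells. The ring therefore simulates the tape, and $\mathsf{acc}$ denotes $1$ exactly when $\mathcal M$ accepts.

**Stage 5: The Script.** Replace $\mathbb B$ by $o\to o\to o$ and prepend the definitions

$$1:=\lambda u\,v.\,u,\qquad 0:=\lambda u\,v.\,v,\qquad \mathsf{if}:=\lambda b\,x\,y\,u\,v.\ b\,(x\,u\,v)\,(y\,u\,v).$$

Take $N_0=\mathsf{acc}\ \mathsf{tt}\ \mathsf{ff}$. Before the replacement, the unfolding of $\mathsf{acc}$ normalizes to the Boolean it denotes. The replacement turns each step of that normalization into a βη-equality, so $N_0$ has the required value.

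There are $O(n)$ definitions. Each is a β-normal term with a bounded number of symbols, referring to earlier definitions by their variables. All types have size $O(n)$ and bounded arity. The η-long form of each definition thus has $O(n)$ nodes, and the script has size $O(n^2)$. ∎

## 8 The Non-Elementary Cost Result

We first establish the upper bound.

**Lemma 13.** *The outcome of a terminating program $t$ is computable in time $\mathrm{tow}(\mathrm{cost}(t)+|t|+O(1))$.*

*Proof.* Let $\|t\|$ count the nodes and atom occurrences of a labelled term. If the two parts of a redex have sizes $A$ and $B$, its contractum has size at most $1+A(5+B)\le7AB$. By structural induction, $\|t/F\|\le7^{\|t\|}$.

Code an atom $\langle w,p\rangle$ by $p$ and the number of the lazy step of degree $w$. This is unambiguous by Lem. 4. A step from $t_i$ then takes time polynomial in $i$, $|t|$ and $7^{\|t_i\|}$. Since $4\cdot7^m\le2^{4m}$ for $m\ge2$, each step adds at most one exponential to the bound on $4\|t_i\|$. ∎

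Say that a language $L$ is **decided in polynomially many lazy steps** by a class of programs if there is a polynomial-time computable map $x\mapsto t_x$ into that class such that:

- the outcome of $t_x$ is $\mathsf{tt}$ if $x\in L$, and $\mathsf{ff}$ otherwise;
- $\mathrm{cost}(t_x)$ is bounded by a polynomial in $|x|$.

**Theorem 14 (Cost of Call-by-Need).** *The languages decided in polynomially many lazy steps are exactly:*

1. *those in $\mathrm P$, for pure programs;*
2. *those in $\bigcup_k\mathrm{DTIME}(\mathrm{tow}(n^k))$, for λμ-programs. The same holds for simply typed λμ-programs.*

*Proof.* (1) One inclusion is Thm. 7. For the other, a Turing machine can be simulated by a pure term in a number of weak β-steps polynomial in its running time and input length [9]. By Thm. 6, the lazy cost is no larger.

(2) One inclusion is Lem. 13. For the other, a language in the stated class is decided by a one-tape machine within $\mathrm{tow}(p(|x|))$ steps, for a polynomial with $p(m)\ge m+2$. Apply Prop. 12 with $n=p(|x|)$, followed by Thm. 11. ∎

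**Corollary 15.** *There is an $\epsilon>0$ such that no algorithm computes the outcome of every simply typed program $t$ in time*

$$O\big(\mathrm{tow}(\lceil\epsilon\sqrt{|t|+\mathrm{cost}(t)}\,\rceil)\big).$$

*In particular, no machine implements lazy evaluation of λμ with elementary overhead.*

*Proof.* By the time hierarchy theorem, some language $L$ is decided by a one-tape machine within $\mathrm{tow}(n)$ steps, where $n=|x|+2$, but is not decidable in time $O(\mathrm{tow}(\lceil n/2\rceil))$. Prop. 12 and Thm. 11 give programs for $L$ with $|t_x|+\mathrm{cost}(t_x)\le C'n^2$. An algorithm with $\epsilon=1/(2\sqrt{C'})$ would contradict the choice of $L$. ∎

## 9 Conclusion

Residual theory gives λμ a call-by-need strategy that agrees with call-by-name, is optimal for weak reduction, and extends graph reduction. Its number of steps, however, gives no elementary bound on running time. The lower bound concerns only the outcome of the program, so it holds for every representation of terms and continuations. It also holds for every notion of family that shares more than ours.

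The closest earlier work is that of Asperti and Mairson [4], from whom we take the plan of combining η-expansion with a Statman-style encoding. Their argument needs sharing under λ, and Thm. 7 shows that it has no analogue for weak evaluation of pure terms. Our expansion obtains that sharing from continuations. Reading arguments off a captured continuation is also how the stack calculus of Carraro, Ehrhard and Salibra [8] dispenses with λ. Sharing-graph implementations for languages with control were developed in [3, 13].

Sec. 7 also has a consequence for the full λ-calculus. The lower bound in [4] is stated for towers of fixed height. It rests on the theorem that an explicitly typed term, suitably η-expanded, normalizes in polynomially many family steps. Applied to Prop. 12, that theorem gives towers of height $n^{\Omega(1)}$.

Our result does not show that calculi with a different or weaker form of sharing, such as those of [2, 20], are unreasonable. Nor does it concern the number of unshared head steps in λμ, whose invariance was conjectured in [10]. We also leave open the exact height of the tower needed to simulate $n$ lazy steps, which lies between $\Omega(\sqrt n)$ and $O(n)$.

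## References

1. B. Accattoli, P. Barenbaum, D. Mazza. Distilling abstract machines. ICFP 2014.
2. Z. Ariola, H. Herbelin, A. Saurin. Classical call-by-need and duality. TLCA 2011.
3. A. Asperti, C. Laneve. Interaction systems II: the practice of optimal reductions. *Theoretical Computer Science* 159, 1996.
4. A. Asperti, H. Mairson. Parallel beta reduction is not elementary recursive. *Information and Computation* 170, 2001.
5. T. Balabonski. Weak optimality, and the meaning of sharing. ICFP 2013.
6. T. Blanc, J.-J. Lévy, L. Maranget. Sharing in the weak lambda-calculus. LNCS 3838, 2005.
7. E. Bonelli, D. Kesner, A. Viso. Strong bisimulation for control operators. arXiv, 2019; CSL 2020.
8. A. Carraro, T. Ehrhard, A. Salibra. The stack calculus. LSFA 2012.
9. U. Dal Lago, B. Accattoli. Encoding Turing machines into the deterministic lambda-calculus. arXiv, 2017.
10. U. Dal Lago, G. Pellitta. Complexity analysis in presence of control operators and higher-order functions (long version). arXiv:1310.1763, 2013.
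11. D. Kesner, A. Ríos, A. Viso. Call-by-need, neededness and all that. FoSSaCS 2018.
12. S. C. Kleene. Recursive functionals and quantifiers of finite types I. *Transactions of the AMS* 91, 1959.
13. J. Lawall, H. Mairson. Sharing continuations: proofnets for languages with explicit control. ESOP 2000.
14. J.-J. Lévy. Optimal reductions in the lambda-calculus. In *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*, 1980.
15. H. Mairson. A simple proof of a theorem of Statman. *Theoretical Computer Science* 103, 1992.
16. É. Miquey, H. Herbelin. Realizability interpretation and normalization of typed call-by-need λ-calculus with control. FoSSaCS 2018.
17. L. T. D. Nguyễn. Simply typed convertibility is TOWER-complete even for safe lambda-terms. *Logical Methods in Computer Science* 20(3), 2024.
18. M. Parigot. λμ-calculus: an algorithmic interpretation of classical natural deduction. LPAR 1992.
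19. M. Parigot. Proofs of strong normalisation for second order classical natural deduction. *Journal of Symbolic Logic* 62, 1997.
20. P.-M. Pédrot, A. Saurin. Classical by-need. ESOP 2016.
21. R. Statman. The typed λ-calculus is not elementary recursive. *Theoretical Computer Science* 9, 1979.
22. Terese. *Term Rewriting Systems*. Cambridge University Press, 2003.
23. C. Wadsworth. *Semantics and Pragmatics of the Lambda-Calculus*. PhD thesis, Oxford, 1971.

## A Appendix: Labelled Reduction

**Proof of Lemma 2.** The initial labelling is running by construction. An application $c\,c$ or $c\,r$ is never an active redex, because code whose root is a λ or a μ has a static atom in its root word. Every subterm of a running term that is not under a λ is itself running, so redexes in such positions are active.

For preservation, consider an active redex with argument $u$, which is a running term.

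- For β, the body $c$ has no free variable other than $x$. Induction on $c$ shows that $(w*c)\{\langle w,1\rangle\cdot u/x\}$ is running. Under an inner λ, an occurrence $s\cdot x$ becomes an instance of $s\cdot r$.
- For μ, replacement takes $[\alpha]r$ to an instance of $[\alpha]\,d\cdot(r\,r)$, and $[\alpha]c$ to an instance of $[\alpha]\,d\cdot(c\,r)$. It therefore preserves both sorts. ∎

**Proof of Lemma 4.** A step of degree $v$ puts an atom $\langle v,\cdot\rangle$ in every word that it creates or changes. So each redex of the reduct either is a residual of a redex of the same degree, or has such an atom in its degree.

Put $w_0=\varepsilon$, which is never a degree. The word $w_j$ consists of atoms $\langle w_k,\cdot\rangle$ with $k<j$. Suppose a term has no redex of degree $w_1,\dots,w_i$. Any step from it has a degree outside $\{w_0,\dots,w_i\}$, and hence creates no redex of degree $w_1,\dots,w_{i+1}$.

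The supposition is therefore preserved by all active steps. It holds for $t_i$ by induction on $i$: the step to $t_{i+1}$ contracts all redexes of degree $w_{i+1}$ innermost first, so it neither copies nor creates one. ∎

**Proof of Lemma 5.** If $t$ is a result, no member of $F$ lies on its head path. Then $t/F$ is a result with the same outcome.

Otherwise, let $R$ be the head redex and $t'$ the result of contracting it. Let $F'$ be the set of residuals of $F$ in $t'$. Their degree is still $v$. No other redex contains $R$. Consequently, if $R\notin F$, then $t/F$ has a head redex at the same position and with the same degree. We claim:

1. If $R\in F$, then $t'/F'=t/F$.
2. If $R\notin F$, then $t'/F'$ is the head reduct of $t/F$.

Both statements say that contracting $R$ commutes with contracting the members of $F$ strictly inside it. Regard atoms as unary function symbols.

If $R$ is a β-redex, the members of $F$ in its body lie in running subterms, by Lem. 2. These have no free variables and no static atoms outside their λ's. Neither activation nor substitution changes them. The argument is merely copied, together with the members of $F$ inside it.

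If $R$ is a μ-redex, let $\theta$ be its replacement. For an inner redex of degree $v$, with body $b$ and argument $a$, we have

$$
\begin{aligned}
(b\{\langle v,1\rangle\cdot a/x\})\theta&=(b\theta)\{\langle v,1\rangle\cdot a\theta/x\},\\
(b\{\beta\Leftarrow_v a\})\theta&=(b\theta)\{\beta\Leftarrow_v a\theta\},\\
(v*b)\theta&=v*(b\theta).
\end{aligned}
$$

The first two equations are the usual substitution lemmas, proved by induction on $b$. The third holds because $\theta$ inserts only applications, dynamic atoms and copies of a running term. Induction on the body of $R$ now gives the claim.

Repeat the claim along the call-by-name evaluation of $t$. A step of type 1 has degree $v$ and is matched by no step from $t/F$. A step of type 2 is matched by one head step of the same degree. By finiteness of developments, there cannot be infinitely many consecutive steps of type 1. The statements about termination, outcomes and degrees follow. ∎

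## B Appendix: Counting Families

We prove the cost bound of Thm. 11. Throughout, $N=\lambda y_1\ldots y_m.\,z\,M_1\cdots M_k$ ranges over the nodes of $S$.

**Ports.** A *port* is an occurrence of $E$ in the construction of $S^\dagger$. The *root port* $i$ is the occurrence $E_{A_i}(N_i)$. A port $e$ whose type has arity $k(e)$ has subports $e1,\dots,ek(e)$, namely the expansions of its terms $\pi_j$.

Assign ports to variables and nodes as follows:

- Both $z_i$ and $N_i$ have the root port $i$.
- If $N$ has port $e$, then $y_j$ has port $ej$.
- If $z$ has port $h$, then $M_j$ has port $hj$.

Each variable or node has the type of its port. Below, $h$ always denotes the port of the head variable $z$ of $N$.

**The Invariant.** The first $q$ call-by-name steps substitute the definitions. We describe all later terms by a grammar, with the following conventions.

- Each $\bullet$ stands for one fixed word, depending only on its place in the grammar and on the indices of that production. We write $s\circledast u$ for $\bullet\cdot((\bullet\cdot s)(\bullet\cdot u))$, associating to the left.
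- Words on subterms of type $o$ are unconstrained. They never become degrees, because a step only concatenates words of subterms of the same type.
- Bound names carry a *sort*, shown as a superscript. The sort $\alpha^{N,0}$ means $\alpha^h$.
- The index $l$ runs from $0$ to the relevant arity. Second alternatives require $l\ge1$.

$$
\begin{array}{lcll}
X_e&::=&\mu\alpha^e.[\delta]\,\mathrm{Op}_e\\
\mathrm{Fwd}_e^l&::=&\bullet\,\mu\beta^{e,l}.\mathrm{Get}_e\ \mid\ \mathrm{Fwd}_e^{l-1}\circledast X_{el}&(e\text{ not a root})\\
\mathrm{Ent}_N^l&::=&\bullet\,\mathrm{Abs}_N^l\ \mid\ \mathrm{Ent}_N^{l-1}\circledast X_{el}&(e\text{ the port of }N)\\
\mathrm{Call}_N^l&::=&\bullet\,\mu\alpha^{N,l}.[\delta]\,\mathrm{Op}_h\ \mid\ \mathrm{Call}_N^{l-1}\circledast\mathrm{Abs}_{M_l}^0\\
\mathrm{Sel}_{N,j}^l&::=&\mathrm{Pend}_{N,j}^l\ \mid\ \mathrm{Sel}_{N,j}^{l-1}\circledast\mathrm{Abs}_{M_l}^0\\
\mathrm{Get}_{hj}&::=&[\alpha^h]\,\mathrm{Sel}_{h,j}^0\ \mid\ [\alpha^{N,l}]\,\mathrm{Sel}_{N,j}^l&(\text{any }N\text{ with head port }h)
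\end{array}
$$

The remaining symbols are defined as follows.

- $\mathrm{Op}_e$ is $\mathrm{Ent}_{N_i}^{k(e)}$ if $e$ is the root port $i$, and $\mathrm{Fwd}_e^{k(e)}$ otherwise.
- For $l<m$, $\mathrm{Abs}_N^l$ consists of the code $\lambda y_{l+1}\ldots y_m.\,z\,M_1\cdots M_k$, with its original positions below the first λ. In it, each occurrence of a free variable $y$ of port $e$ is substituted by a term in $w_y\cdot X_e$, where $w_y$ is a fixed word.
- $\mathrm{Abs}_N^m=\mathrm{Call}_N^k$. If $z$ is a constant, then $\mathrm{Call}_N^0$ is just $z$.
- With $e=hj$ and any $0\le i\le k(e)$,

$$
\begin{aligned}
\mathrm{Pend}_{N,j}^l&::=\bullet\lambda x_{l+1}.\cdots\bullet\lambda x_k.\,\mu\gamma.[\beta^{e,i}]\big((\bullet\,\xi)\circledast X_{e1}\circledast\cdots\circledast X_{ei}\big)\quad(l<k),\\
\mathrm{Pend}_{N,j}^k&::=\mu\gamma.[\beta^{e,i}]\,\mathrm{Ent}_{M_j}^i .
\end{aligned}
$$

Here $\xi$ is $x_j$ if $l<j$, and a term of $\mathrm{Abs}_{M_j}^0$ otherwise. The words in these productions do not depend on $i$. For $l=0$ the production depends only on $h$ and $j$, and this defines $\mathrm{Sel}_{h,j}^0$.

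When $E_{A_i}(N_i)$ is substituted for $z_i$, it has the form $X_i$, apart from its root word. After the first $q$ steps, the whole term has the form $\mathrm{Abs}_{N_0}^0$.

**Preservation.** An application not under a λ comes from the second alternative of Fwd, Ent, Call or Sel. It is a redex only if its function part comes from the first alternative with index $l-1$. There are thus four kinds of step, and *the kind and the indices determine the degree*. We check that each step preserves the grammar.

1. **Step $\mathrm{Fwd}_e^l$.** This is a μ-step. Give its bound name the new sort $\beta^{e,l}$. That name occurs only in Pend productions, with $i=l-1$. Replacement appends $\circledast X_{el}$ at each occurrence, which gives the same production with $i=l$. The contractum is a first alternative of $\mathrm{Fwd}_e^l$.

2. **Step $\mathrm{Ent}_N^l$.** This β-step substitutes a term of $w_{y_l}\cdot X_{el}$ for $y_l$, giving $\bullet\,\mathrm{Abs}_N^l$. For $l=m$, it activates the body. The head of the body is then a constant or a term of $\bullet X_h$, and its arguments are terms of $\bullet\,\mathrm{Abs}_{M_j}^0$. For arguments of type $o$, which are activated in the same step, the last assertion follows recursively. So the body belongs to $\mathrm{Call}_N^k$.

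3. **Step $\mathrm{Call}_N^l$.** This is a μ-step. Give its bound name the new sort $\alpha^{N,l}$. That name occurs only in Get productions, in front of terms of $\mathrm{Sel}_{N,j}^{l-1}$. Replacement appends $\circledast\mathrm{Abs}_{M_l}^0$ to each, giving terms of $\mathrm{Sel}_{N,j}^l$. The contractum is a first alternative of $\mathrm{Call}_N^l$.

4. **Step $\mathrm{Sel}_{N,j}^l$.** This β-step removes $\lambda x_l$. It substitutes its argument for $x_j$ if $l=j$, and discards it otherwise. The contractum belongs to $\mathrm{Pend}_{N,j}^l$. For $l=k$, this is because $(\bullet\,\mathrm{Abs}_{M_j}^0)\circledast X_{e1}\circledast\cdots\circledast X_{ei}$ belongs to $\mathrm{Ent}_{M_j}^i$.

In cases 2 and 4, terms previously inserted into the code are running. Activation and substitution leave them unchanged.

**Choice of the Words.** These checks require the words produced by a step to be the words prescribed by the grammar. We list where each word comes from, to show that it is prescribed only once.

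- The first $q$ steps fix the words $w_{z_i}$ and the words in the expansions $E_{A_i}(N_i)$. These include $\mathrm{Fwd}_e^0$, $\mathrm{Sel}_{h,j}^0$ with $i=0$, and $\mathrm{Ent}_{N_i}^0$, as well as the second alternatives of $\mathrm{Fwd}_e$ and $\mathrm{Ent}_{N_i}$.
- For $l\ge1$, the words of a first alternative are those produced by the step with the same indices. Step $\mathrm{Ent}_N^l$ also fixes $w_{y_l}$.
- Step $\mathrm{Fwd}_e^l$ fixes the words of $\circledast X_{el}$ in Pend, and in $\mathrm{Ent}_M^l$ for every node $M$ of port $e$.
- Step $\mathrm{Call}_N^l$ fixes the words of the second alternative of each $\mathrm{Sel}_{N,j}^l$.
- Step $\mathrm{Sel}_{N,j}^k$ fixes the word of $\mathrm{Ent}_{M_j}^0$. There is no conflict, since the occurrence $M_j$ has only one parent $N$.
- The activation of the body of $N$ fixes $\mathrm{Call}_N^0$ and the second alternatives of $\mathrm{Call}_N$. This activation is the last Ent step of the nearest enclosing node that is an abstraction, $N$ included. If there is no such node, it is the activation of $N_0$.

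These definitions are not circular. First treat the Fwd steps of all ports, which depend only on the initial words. Then treat the nodes from the roots downwards, taking $\mathrm{Ent}_N$, $\mathrm{Call}_N$ and $\mathrm{Sel}_{N,j}$ in this order, each by increasing $l$. The word $w_z$ needed for $\mathrm{Call}_N^0$ is already available, since $z$ is bound by a definition, by $N$, or by an ancestor of $N$.

**The Count.** The first $q$ steps contribute $q$ degrees, and $q$ is at most the number of ports. Each port contributes at most $a$ degrees of kind Fwd. Each node contributes at most $a$ of kind Ent, $a$ of kind Call, and $a^2$ of kind Sel.

The number of ports equals the number of occurrences of $o$ in $A_1,\dots,A_q$. By Thm. 6,

$$\mathrm{cost}(S^\dagger)\le(1+a)\cdot\#\text{ports}+(2a+a^2)\cdot\#\text{nodes}\le(a+1)^2\,|S|.\qquad∎$$
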